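\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Askey-Wilson functions and shift operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Stokman showed that certain Euler type integrals, which arise as matrix
coefficients of $\mathcal{U}_q(\mathfrak{sl}(2,\mathbb{C}))$, solve the
Askey-Wilson second order difference equation, both for $0<q<1$ and for
$|q|=1$. We give a short elementary proof which covers the two cases at once.
The gauged Askey-Wilson operator is a product of two first order operators,
and one telescoping identity, used twice, gives the action of both.
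This identity follows from $\sin(s+t)\sin(s-t)=\sin^2s-\sin^2t$.
\end{abstract}

\maketitle

{\bf Contents.}
\begin{enumerate}
\item[{\S 1}] Introduction.
\item[{\S 2}] Notation and gamma functions.
\item[{\S 3}] The Askey-Wilson operator and shift operators.
\item[{\S 4}] The Euler integral for $0<q<1$.
\item[{\S 5}] The Euler integral for $|q|=1$.
\end{enumerate}

\section{Introduction}

The purpose of this note is to give an elementary proof of the main result
of Stokman's paper \cite{St}. That result concerns integrals
\[\int u(x+z)h(z)\,dz\]
in which $u$ and $h$ are explicit quotients of $q$-gamma functions ($0<q<1$)
or of hyperbolic gamma functions ($|q|=1$). It states that these integrals
satisfy the eigenvalue equation of a gauged form of the Askey-Wilson
operator, see \cite[Thm.~4.4 and Thm.~6.5]{St}.

In \cite{St} the integral is viewed as a matrix coefficient of a principal
series representation. The equation is then deduced, following Koornwinder
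\cite{K}, from the radial part of the quantum Casimir element. Most of the
work lies in computing this radial part and in recognizing its three
coefficients.

Several other proofs are known for the closely related $R$-function of
Ruijsenaars. Van de Bult \cite{B} carried the radial part argument over to the
modular double, and Groenevelt and Ledoux \cite{GL} recently gave another
algebraic derivation in that setting. Van de Bult, Rains and Stokman
\cite{BRS} obtain the equation, for $|q|<1$ as well, by degenerating the
contiguous relations of a seven parameter integral. Their argument uses
Weyl group symmetries which come from beta integral evaluations.
Nearest to the present note are the direct proof of Ruijsenaars
\cite[Thm.~3.1]{Ru2} and its adaptation by Roussillon \cite[\S 4.3]{Ro}.
There the second order operator is applied under the integral sign. This calls
for an identity between sums of trigonometric rational functions, which
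is established in \cite{Ro} by comparing residues and asymptotics.

We never apply a second order operator to the integrand. The gauged operator
can be read, term by term, as a product of two first order operators.
We show that the first one replaces $u$ by a constant multiple of a
neighbouring function $v$, up to a total difference in $z$. The verification
consists of factoring differences of squares (Lemma \ref{key}). The relation
between $u$ and $v$ is symmetric, so by the same lemma the second operator
leads from $v$ back to $u$. The product of the two constants gives the
eigenvalue. No representation theory, residue calculation, integral evaluation
or series transformation is involved.

The two general devices are not new. The factorization into shift operators
goes back to Askey and Wilson \cite{AW} and to Kalnins and Miller \cite{KM},
and Ruijsenaars \cite{Ru3} studied shift operators for the $R$-function.
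Integrating a total difference is also standard: see \cite{NU} for the
$q$-hypergeometric equation with $|q|=1$, and \cite[\S 3.6]{E} for a shift
relation of the Virasoro fusion kernel. Our contribution is the identity of
Lemma \ref{key}, in a form which serves for both factors and for both regimes
of $q$.

The proof is contained in Section 3. In Sections 4 and 5 we insert the
explicit functions of \cite{St}. We recover the two theorems cited above and
their corollaries, under weaker conditions on the parameters. We also obtain
the extension to continuous parameters, for which \cite[Thm.~4.6]{St} appeals
to Ismail and Rahman \cite{IR}. The evaluation of the integral as an
${}_8\phi_7$ series and its reduction to an elliptic cosine kernel are separate
results of \cite{St}, which we neither use nor reprove.

\section{Notation and gamma functions}

Throughout, $q^t=\exp(2\pi i\tau t)$, where either $\tau\in i\mathbb{R}_{>0}$
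(the case $0<q<1$) or $\tau\in\mathbb{R}_{<0}$ (the case $|q|=1$). Put
\[[t]=q^{t/2}-q^{-t/2},\qquad\text{so that}\qquad 1-q^t=-q^{t/2}[t].\]
A sign $\pm$ inside a bracket or a gamma function indicates the product over
both signs. Multiplying out $[s\pm t]=[s+t][s-t]$ gives
\begin{equation}\label{sq}
[s\pm t]=[s]^2-[t]^2.
\end{equation}

For $0<q<1$ we work with the products
$(b_1,\ldots,b_m;q^2)_\infty=\prod_{j=1}^m\prod_{k\geq 0}(1-b_jq^{2k})$.
For $|q|=1$ we put $\omega=-1/(2\tau)>0$ and use the hyperbolic gamma function
\[G(z)=\exp\left(\frac12\int_0^\infty\Bigl(\frac{z}{\omega y}-
\frac{\sinh(yz)}{\sinh(y)\sinh(\omega y)}\Bigr)\frac{dy}{y}\right),
\qquad |\Re z|<1+\omega.\]
It is denoted $G_{2\tau}(z)$ in \cite{St} and $G(\omega,1;iz/2)$ in \cite{Ru1}.
Apart from Cauchy's theorem, the following standard facts from
\cite[Sect.~III]{Ru1} are the only results that we quote.

\begin{prop}\label{gamma}
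{\bf (i)} $G$ extends meromorphically to $\mathbb{C}$, with $G(z)G(-z)=1$ and
$G(z+1)=2\cos(\pi\tau z)G(z-1)$. Hence
\[\frac{G(z+\omega+1)}{G(z+\omega-1)}=-i[z],\qquad
\frac{G(z-\omega+1)}{G(z-\omega-1)}=i[z].\]

{\bf (ii)} Its zeros lie in $1+\omega+\mathbb{R}_{\geq 0}$ and its poles
in $-1-\omega+\mathbb{R}_{\leq 0}$.

{\bf (iii)} $|G(r+iy)|\exp(-\pi|\tau|r|y|/2)\to 1$ as $|y|\to\infty$,
locally uniformly in $r\in\mathbb{R}$.
\end{prop}

\section{The Askey-Wilson operator and shift operators}

\subsection{The factorization.}
Given complex parameters $\alpha,\beta,\rho,\sigma,\lambda$, we write
\begin{gather*}
\rho'=\alpha+\rho,\qquad \sigma'=\beta+\sigma,\qquad \ell=i\lambda,\\
(a,b,c,d)=(1+\sigma+\rho,\,1+\sigma-\rho,\,1-\sigma'+\rho',\,1-\sigma'-\rho').
\end{gather*}
In the conventions of \cite{St}, the Askey-Wilson operator, its gauged form and
the eigenvalue are
\begin{align*}
(\mathcal{D}f)(x)&=A(x)\bigl(f(x+2)-f(x)\bigr)+A(-x)\bigl(f(x-2)-f(x)\bigr),\\
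(\mathcal{L}f)(x)&=B(x)f(x+2)-A(x)f(x)-A(-x)f(x)+D(x)f(x-2),\\
E(\lambda)&=-1-q^{2-2\beta}+q^{1-\beta}(q^{2\ell}+q^{-2\ell}),
\end{align*}
where
\begin{align*}
A(x)&=\frac{(1-q^{a+x})(1-q^{b+x})(1-q^{c+x})(1-q^{d+x})}
{(1-q^{2x})(1-q^{2+2x})},\\
B(x)&=q^{-\beta}\frac{(1-q^{a+x})(1-q^{b+x})(1-q^{2-a+x})(1-q^{2-b+x})}
{(1-q^{2x})(1-q^{2+2x})},\\
D(x)&=q^{-\beta}\frac{(1-q^{c-x})(1-q^{d-x})(1-q^{2-c-x})(1-q^{2-d-x})}
{(1-q^{-2x})(1-q^{2-2x})}.
\end{align*}
Call $x$ {\it regular} if $[2x-2][2x][2x+2]\neq 0$, so that no denominator
vanishes. For $s,t\in\mathbb{C}$ define the {\it shift operator}
\[(S_{s,t}f)(x)=\frac{[x-s\pm\rho]f(x+1)-[x-t\pm\rho']f(x-1)}{[2x]}.\]

\begin{lem}\label{fact}
We have
$\mathcal{L}=q^{1-\beta}S_{-1-\sigma,1-\sigma'}\circ S_{\sigma,\sigma'}$.
Moreover, $\mathcal{L}(\Delta F)=\Delta\,\mathcal{D}F$ whenever
\begin{equation}\label{gauge}
[x+1-\sigma\pm\rho]\,\Delta(x+2)=[x+1-\sigma'\pm\rho']\,\Delta(x).
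\end{equation}
\end{lem}
\begin{proof}
Replace every factor $1-q^t$ by $-q^{t/2}[t]$ and use $a+b+c+d=4-2\beta$.
The four terms of $\mathcal{L}f$, kept in the same order, become
\begin{align*}
q^{\beta-1}(\mathcal{L}f)(x)
={}&\frac{[x+1+\sigma\pm\rho]}{[2x]}\cdot
\frac{[x+1-\sigma\pm\rho]f(x+2)-[x+1-\sigma'\pm\rho']f(x)}{[2x+2]}\\
&-\frac{[x-1+\sigma'\pm\rho']}{[2x]}\cdot
\frac{[x-1-\sigma\pm\rho]f(x)-[x-1-\sigma'\pm\rho']f(x-2)}{[2x-2]}.
\end{align*}
This is the first claim. For the second, put $f=\Delta F$ and use \eqref{gauge}
at $x$ and at $x-2$.
\end{proof}

\subsection{The telescoping identity.}
Let $u$ and $h$ be any meromorphic solutions of
\begin{align}
[w+1+\ell\pm\sigma]\,u(w+1)&=[w-\ell\pm\sigma']\,u(w-1),\label{equ}\\
[z+2-\ell\pm\rho']\,h(z+2)&=[z+1+\ell\pm\rho]\,h(z).\label{eqh}
\end{align}
We split \eqref{equ} into two half steps. Say that a pair $(f,g)$ of
meromorphic functions has {\it type} $(s,t)$ if
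\begin{equation}\label{type}
\begin{split}
[w+1+\ell-s]\,f(w+1)&=[w-\ell+t]\,g(w),\\
[w-\ell-t]\,f(w-1)&=[w+1+\ell+s]\,g(w).
\end{split}
\end{equation}
Then \eqref{equ} says that $(u,v)$ has type $(\sigma,\sigma')$, where
\begin{equation}\label{v}
v(w)=\frac{[w-\ell-\sigma']}{[w+1+\ell+\sigma]}\,u(w-1).
\end{equation}
Reading the second line of \eqref{type} at $w+1$ and the first at $w-1$,
we see that
\begin{equation}\label{flip}
(f,g)\text{ has type }(s,t)\quad\Longrightarrow\quad
(g,f)\text{ has type }(-1-s,1-t).
\end{equation}

\begin{lem}\label{key}
Let $(f,g)$ have type $(s,t)$. Fix $x\in\mathbb{C}$ and put
\[T(z)=[z-\ell\pm\rho']\,f(x+z-1)h(z).\]
Then, with $w=x+z$,
\begin{multline}\label{tel}
\bigl([x-s\pm\rho]f(w+1)-[x-t\pm\rho']f(w-1)\bigr)h(z)-T(z+2)+T(z)\\
=[2x][t-s-1-2\ell]\,g(w)h(z).
\end{multline}
\end{lem}
\begin{proof}
By \eqref{eqh}, $T(z+2)=[z+1+\ell\pm\rho]f(w+1)h(z)$. Apply \eqref{sq} to the
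left hand side of \eqref{tel}. The terms with $[\rho]^2$ and $[\rho']^2$ cancel,
leaving $h(z)$ times
\[\bigl([x-s]^2-[z+1+\ell]^2\bigr)f(w+1)-\bigl([x-t]^2-[z-\ell]^2\bigr)f(w-1).\]
By \eqref{sq}, these two differences of squares contain the factors
$[w+1+\ell-s]$ and $[w-\ell-t]$, respectively. So by \eqref{type} the last
expression is $g(w)$ times
\[[x-z-1-\ell-s][x+z-\ell+t]-[x-z+\ell-t][x+z+1+\ell+s].\]
With $k=\frac12(t-s-1)-\ell$ and $y=z+\frac12(s+t+1)$, this equals
\[[x+k\pm y]-[x-k\pm y]=[x+k]^2-[x-k]^2=[2x][2k].\qedhere\]
\end{proof}

\subsection{Integration.}
A {\it contour} is a piecewise smooth path along which $\Im z$ is strictly
monotone. For $0<q<1$ it runs from some point $z_0$ to $z_0+\tau^{-1}$.
For $|q|=1$ it runs from $-i\infty$ to $i\infty$ and agrees with $i\mathbb{R}$
outside a bounded set. We assume from now on that, for each $x\in\mathbb{C}$,
\begin{equation}\label{ends}
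z\mapsto u(x+z)h(z)\ \text{ is }\
\begin{cases}
\tau^{-1}\text{-periodic}&\text{if }0<q<1,\\
\mathcal{O}\bigl(e^{-(\pi+2\pi|\tau|)|\Im z|}\bigr)&\text{if }|q|=1,
\end{cases}
\end{equation}
where the estimate is for $|\Im z|\to\infty$ with $\Re z$ bounded.
By \eqref{v} the same then holds with $v$ in place of $u$.

\begin{prop}\label{main}
Let $x$ be regular and let $\mathcal{C}$ be a contour. Suppose that $u(x+z)$,
$v(x+z)$ and $h(z)$ have no poles on the strip
$\bigcup_{-2\leq r\leq 2}(\mathcal{C}+r)$. Then
$\Psi(y)=\int_{\mathcal{C}}u(y+z)h(z)\,dz$ satisfies
$(\mathcal{L}\Psi)(x)=E(\lambda)\Psi(x)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{key} to $(u,v)$ at the points $x+1$ and $x-1$, and, using
\eqref{flip}, to $(v,u)$ at the point $x$. The three functions $T$ are
$[z-\ell\pm\rho']h(z)$ times $u(x+z)$, $u(x+z-2)$ and $v(x+z-1)$, so they are
analytic between $\mathcal{C}$ and $\mathcal{C}+2$. By \eqref{ends} they are
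$\tau^{-1}$-periodic if $0<q<1$, and $\mathcal{O}(e^{-\pi|\Im z|})$ if $|q|=1$.
Hence $\int_{\mathcal{C}}(T(z+2)-T(z))\,dz=0$ by Cauchy's theorem.
Writing $\Phi(y)=\int_{\mathcal{C}}v(y+z)h(z)\,dz$ and integrating \eqref{tel},
we get
\begin{align*}
S_{\sigma,\sigma'}\Psi&=[\beta-1-2\ell]\,\Phi
&&\text{at }x+1\text{ and }x-1,\\
S_{-1-\sigma,1-\sigma'}\Phi&=[1-\beta-2\ell]\,\Psi&&\text{at }x.
\end{align*}
The result follows from Lemma \ref{fact}, because
\[q^{1-\beta}[\beta-1-2\ell][1-\beta-2\ell]
=q^{1-\beta}\bigl([2\ell]^2-[1-\beta]^2\bigr)=E(\lambda).\qedhere\]
\end{proof}

The contour may also be prescribed by the position of the poles. Suppose that
the poles of $u$ and of $h$ lie on finitely many given horizontal half lines
(modulo $\tau^{-1}$ if $0<q<1$), each extending to the left or to the right.
Suppose also that the poles of $v$ lie on the half lines of $u$, lengthened by
one unit. The {\it half lines at $x$} are those of $h$, together with those of
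$u$ translated by $-x$. If no left one meets a right one, we write
$\mathcal{C}_x$ for a contour which separates the left ones from the right
ones. By Cauchy's theorem, $\int_{\mathcal{C}_x}u(x+z)h(z)\,dz$ does not depend
on its choice.

\begin{cor}\label{sep}
In this situation $\Psi(x)=\int_{\mathcal{C}_x}u(x+z)h(z)\,dz$ satisfies
$\mathcal{L}\Psi=E(\lambda)\Psi$ at every regular $x$ at which no left half
line has the same height as a right one.
\end{cor}
\begin{proof}
Since the heights differ, we can choose $\mathcal{C}_x$ at horizontal distance
greater than $3$ from every half line. It then also serves as
$\mathcal{C}_{x+2}$ and $\mathcal{C}_{x-2}$, and Proposition \ref{main} applies.
\end{proof}

\section{The Euler integral for $0<q<1$.}

Let $\tau\in i\mathbb{R}_{>0}$, and take
\begin{align*}
u(w)=u(w;\sigma,\sigma')&=q^{(\sigma-\sigma')w/2}\,
\frac{\bigl(q^{1+\sigma'+\ell-w},q^{2+\sigma+\ell+w};q^2\bigr)_\infty}
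{\bigl(q^{1+\sigma'-\ell+w},q^{\sigma-\ell-w};q^2\bigr)_\infty},\\
h(z)&=q^{\alpha z/2}\,
\frac{\bigl(q^{2+\rho'-\ell+z},q^{1+\rho-\ell-z};q^2\bigr)_\infty}
{\bigl(q^{1+\rho+\ell+z},q^{\rho'+\ell-z};q^2\bigr)_\infty}.
\end{align*}
The rule $(q^t;q^2)_\infty=-q^{t/2}[t]\,(q^{t+2};q^2)_\infty$ gives
\eqref{equ}, \eqref{eqh} and
\[v(w)=-q^{1/2}u(w;\sigma+1,\sigma'-1).\]
For real parameters put
\[\phi_\lambda(x)=\int_0^1u(x+y/\tau)\,h(y/\tau)\,dy.\]
Up to a constant factor this is the matrix coefficient of \cite[Def.~4.3]{St}.
Indeed, in the notation used there, $u(w)$ is a constant multiple of
$f_\lambda(w+1;\beta,\sigma)$, and $h(z)$ is a constant multiple of
$\overline{f_\lambda(z;\alpha,\rho)}$ for $z\in i\mathbb{R}$.
Thus \cite[Thm.~4.4]{St} is the case $\alpha,\beta\in 2\mathbb{Z}_{>0}$,
$\rho,\sigma\geq 3$ of the next theorem.

\begin{thm}\label{trig}
Let $\lambda\in\mathbb{R}$, $\rho,\sigma>2$, and $\alpha,\beta\geq 0$ with
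$\alpha-\beta\in 2\mathbb{Z}$. Then
\[(\mathcal{L}\phi_\lambda)(x)=E(\lambda)\phi_\lambda(x)\]
for all $x\in i\mathbb{R}$ with $q^{2x}\neq 1$.
\end{thm}
\begin{proof}
The product $u(x+z)h(z)$ is $q^{(\alpha-\beta)z/2}$ times a function of $q^z$,
so \eqref{ends} holds. The functions $u$, $v$ and $h$ are analytic when the
real part of the argument lies in $(-1-\sigma',\sigma)$, $(-\sigma',\sigma+1)$
and $(-1-\rho,\rho')$, respectively. Each of these intervals contains $-2$
and $2$. Apply Proposition \ref{main} to the segment from $0$ to $\tau^{-1}$.
\end{proof}

To remove the condition on $\alpha-\beta$ we follow \cite{St} and multiply $h$
by a quotient of theta functions, obtaining
\[\widetilde{h}(z)=q^{\beta z/2}\,
\frac{\bigl(q^{2+\rho'-\ell+z},q^{1+\beta-\rho'+\ell+z},
q^{1-\beta+\rho'-\ell-z};q^2\bigr)_\infty}
{\bigl(q^{1+\rho+\ell+z},q^{1-\rho+\ell+z},q^{\rho'+\ell-z};q^2\bigr)_\infty}.\]
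By the same rule as before, $\widetilde{h}$ satisfies \eqref{eqh}. Modulo
$\tau^{-1}$, the poles lie on half lines with the following end points:
\[
\begin{array}{c|c|c}
&\text{left}&\text{right}\\ \hline
u&\ell-1-\sigma'&\sigma-\ell\\
\widetilde{h}&-1-\ell-\rho,\quad -1-\ell+\rho&\ell+\rho'
\end{array}
\]
Put $\widetilde{\phi}_\lambda(x)=
\tau\int_{\mathcal{C}_x}u(x+z)\widetilde{h}(z)\,dz$.

\begin{thm}\label{cont}
Let $\alpha,\beta,\rho,\sigma,\lambda\in\mathbb{C}$. Then
$\mathcal{L}\widetilde{\phi}_\lambda=E(\lambda)\widetilde{\phi}_\lambda$ at
every regular $x$ for which $\mathcal{C}_{x-2}$, $\mathcal{C}_x$ and
$\mathcal{C}_{x+2}$ exist.
\end{thm}
\begin{proof}
The integrand is a function of $q^z$, so \eqref{ends} holds. Corollary
\ref{sep} settles the case that the left and right half lines have different
heights. This case is dense: varying $\sigma$ and $\rho'$, with $\sigma'$ and
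$\rho$ fixed, moves all the right half lines and none of the left ones.
A separating contour remains separating under small changes of the parameters,
so the general case follows by continuity.
\end{proof}

The function
\[\Delta(x)=q^{-\beta x/2}\,\frac{\bigl(q^{2-c-x},q^{2-d-x};q^2\bigr)_\infty}
{\bigl(q^{a-x},q^{b-x};q^2\bigr)_\infty}\]
satisfies \eqref{gauge}, so Lemma \ref{fact} gives the following.

\begin{cor}\label{cortrig}
Under the hypotheses of Theorems \ref{trig} and \ref{cont} respectively,
$F_\lambda=\phi_\lambda/\Delta$ and
$\mathcal{F}_\lambda=\widetilde{\phi}_\lambda/\Delta$ satisfy
$(\mathcal{D}F)(x)=E(\lambda)F(x)$, provided that $\Delta$ is finite and nonzero
at $x-2$, $x$ and $x+2$.
\end{cor}

\begin{rema}
Corollary \ref{cortrig} contains \cite[Cor.~4.5]{St} and the difference equation
in \cite[Thm.~4.6]{St}. In the latter theorem the contour is written as the
circle $|q^z|=1$. For $\alpha-\beta\notin 2\mathbb{Z}$ it has to be understood
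as a separating contour. For instance, if $\rho=3$ then the pole $z=-\ell$ of
$\widetilde{h}$ lies on that circle.
\end{rema}

\section{The Euler integral for $|q|=1$.}

Let $\tau<0$ and $\omega=-1/(2\tau)$, and now take
\begin{align*}
u(w)=u(w;\sigma,\sigma')&=
\frac{G(w-\ell-\omega\pm\sigma')}{G(w+1+\ell+\omega\pm\sigma)},\\
h(z)&=\frac{G(\omega-1+\rho'+\ell-z)\,G(\omega+\rho+\ell+z)}
{G(\omega+1+\rho'-\ell+z)\,G(\omega+\rho-\ell-z)}.
\end{align*}
Since $G(z)G(-z)=1$, these are the functions $g_\lambda(w+1;\beta,\sigma)$ and
$h_\lambda(z;\alpha,\rho)$ of \cite[Sect.~6]{St}.
Proposition \ref{gamma}{\bf (i)} gives \eqref{equ}, \eqref{eqh} and
\[v(w)=-u(w;\sigma+1,\sigma'-1).\]
By Proposition \ref{gamma}{\bf (ii)}, the poles lie on half lines with the
following end points:
\[
\begin{array}{c|c|c}
&\text{left}&\text{right}\\ \hline
u&\ell-1-\sigma',\quad \ell-1+\sigma'&-\ell-\sigma,\quad -\ell+\sigma\\
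h&-1-\ell+\rho,\quad -1-\ell-\rho-2\omega&\ell-\rho',\quad \ell+\rho'+2\omega
\end{array}
\]
The half lines at $x$ are therefore the eight singular half lines of \cite{St},
and
\[\psi_\lambda(x)=\int_{\mathcal{C}_x}u(x+z)h(z)\,dz\]
is the function of \cite[Thm.~6.5]{St}. That theorem is the following statement
for generic parameters and $-\frac12<\tau<0$.

\begin{thm}\label{hyp}
Let $\tau<0$ and $\alpha,\beta,\rho,\sigma,\lambda\in\mathbb{C}$. Then
\[(\mathcal{L}\psi_\lambda)(x)=E(\lambda)\psi_\lambda(x)\]
at every regular $x$ for which $\mathcal{C}_{x-2}$, $\mathcal{C}_x$ and
$\mathcal{C}_{x+2}$ exist.
\end{thm}
\begin{proof}
The sum of the arguments of $G$ in the numerator, minus the sum in the
denominator, is $-4\ell-4\omega-2$ for $u$ and $4\ell-2$ for $h$. Since
\[\tfrac12\pi|\tau|(-4\omega-4)=-\pi-2\pi|\tau|,\]
Proposition \ref{gamma}{\bf (iii)} gives \eqref{ends}, locally uniformly in the
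parameters. Corollary \ref{sep} proves the equation when the left and right
half lines have different heights. The remaining cases follow by continuity,
exactly as in the proof of Theorem \ref{cont}.
\end{proof}

By Proposition \ref{gamma}{\bf (i)}, the function
\[\delta(x)=\frac{G(a-1-\omega-x)\,G(b-1-\omega-x)}
{G(1-c-\omega-x)\,G(1-d-\omega-x)}\]
satisfies \eqref{gauge}. Lemma \ref{fact} now yields \cite[Cor.~6.7]{St}, for
every $\tau<0$.

\begin{cor}
Under the hypotheses of Theorem \ref{hyp}, $H_\lambda=\psi_\lambda/\delta$
satisfies $(\mathcal{D}H_\lambda)(x)=E(\lambda)H_\lambda(x)$, provided that
$\delta$ is finite and nonzero at $x-2$, $x$ and $x+2$.
\end{cor}

\end{document}
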